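# SMOOTH SUBVARIETIES OF SMALL CODIMENSION WITH INFINITELY MANY AUTOMORPHISMS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hartshorne's conjecture predicts that a smooth subvariety of $\mathbb P^N$ of dimension $n>2N/3$ is a complete intersection. We prove it for varieties with infinite automorphism group when $n\ge (3N-2)/4$, and in the whole conjectural range when the codimension is at most four. The only such varieties are linear spaces and quadrics.

**Contents**

1. Notation concerning the variety
2. Notation concerning the group
3. Automorphisms in small codimension
4. The normal bundle along an orbit
5. Lines and tangent hyperplanes
6. Proof of the key lemma

## Introduction

All varieties are complex and irreducible. Let $X\subset\mathbb P^N$ be a smooth closed subvariety of dimension $n$ and codimension $c$.

Hartshorne conjectured in [H] that $X$ is a complete intersection as soon as $n>2c$. Apart from linear spaces and quadrics, a smooth complete intersection has only finitely many projective automorphisms (*cf.* [MM], [Be]). The conjecture thus contains the following question.

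Can a smooth variety with $n>2c$, other than a linear space or a quadric, have infinitely many automorphisms?

On the boundary $n=2c$ this does happen: the Grassmannian $G(2,5)\subset\mathbb P^9$ and the spinor variety $S_{10}\subset\mathbb P^{15}$ are homogeneous. Homogeneous varieties of small codimension are classified in [Z, ch. III]. For the companion conjecture on vector bundles of small rank, the case of bundles equivariant under a large torus is treated in [Ka] and [IS].

Without a group action, the conjecture is known when the degree is small compared with $N$ (*cf.* [BV], [BEL]), when $X$ is cut out by at most $N/2$ equations [Fa], and when $X$ is cut out by quadrics [IR]. It is also known for Fano varieties of codimension two [BC], which answers the question above for $c=2$.

We show here that a single one-parameter group of automorphisms forces
$$n\le 3c-3$$
for every nondegenerate $X$ of codimension $c\ge2$. No assumption is made on the degree, on the equations or on the fixed points. To our knowledge, no bound linear in $c$ was known in this generality.

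With the classification of Fano varieties of large index, the proof answers the question completely for $c\le4$. It does not do so for $c\ge5$, where the range $2c<n\le3c-3$ remains open.

The proof compares two estimates for the first Chern class of the normal bundle. An upper bound comes from restricting this bundle to the closure of a general orbit. When that bound is attained, the limit points of the orbits fill two linear spaces, and a computation of Chern classes on these spaces shows that $X$ is a quadric. When it is not attained, every line of $X$ lies in the contact locus of some hyperplane, and Zak's theorem on tangencies gives a lower bound.

The use of the lines through a point follows [IR]. There, the same upper bound (that of Proposition 4.1 below) comes from the quadratic equations of $X$. Here it comes from the group.

The first two sections fix the notation needed for the main statement, Theorem 3.1.

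## 1. Notation concerning the variety

Let $V$ be a vector space of dimension $N+1$ and let $\mathbb P(V)$ be its space of lines. Let $X\subset\mathbb P(V)$ be smooth, of dimension $n$ and codimension $c=N-n$. Unless otherwise stated, $X$ is *nondegenerate*, *i.e.* contained in no hyperplane.

We write $\widehat X\subset V$ for the cone over $X$. For $x\in\widehat X\setminus\{0\}$, we write $T_x\subset V$ for the tangent space of $\widehat X$ at $x$. It has dimension $n+1$ and depends only on the point $[x]\in X$.

### 1.1. The twisted normal bundle

Put
$$E:=N_{X/\mathbb P(V)}(-1).$$
This is the quotient of $V\otimes\mathcal O_X$ with fibres $E_x=V/T_x$. It has rank $c$ and is globally generated. Its dual is the subbundle of $V^*\otimes\mathcal O_X$ with fibres
$$E_x^*=\{\xi\in V^*:\ \xi(T_x)=0\}.$$

We say that $X$ is *subcanonical* if $\omega_X$ is a power of $\mathcal O_X(1)$. We then define the integer $k$ by
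$$\omega_X\simeq\mathcal O_X(k-n-1).$$
By adjunction, this amounts to
$$\det E\simeq\mathcal O_X(k).\tag{1}$$
For example, a hypersurface of degree $d$ has $k=d-1$.

### 1.2. Four classical theorems

We shall use the following results.

**(a)** (Barth–Larsen [L].) If $n\ge c+2$, then $\operatorname{Pic}X$ is generated by $\mathcal O_X(1)$. In particular, $X$ is subcanonical.

**(b)** (Zak's theorem on tangencies [Z, ch. I].) For every nonzero $\xi\in V^*$, the *contact locus* $\{[x]\in X:\ \xi(T_x)=0\}$ has dimension at most $c-1$.

**(c)** (Zak's theorem on linear normality [Z, ch. II].) If $n\ge2c-1$, the restriction map $V^*\to H^0(X,\mathcal O_X(1))$ is bijective.

**(d)** (Mori [Mo].) A smooth Fano variety of dimension $n$ contains a rational curve $C$ with $-K_X\cdot C\le n+1$.

## 2. Notation concerning the group

Let $G_X\subset PGL(V)$ be the stabilizer of $X$. It is a linear algebraic group. If it is infinite, it contains a subgroup $\Gamma$ isomorphic to $\mathbb C^*$ or to $\mathbb C$. In both cases we regard $\Gamma$ as an open subset of $\mathbb P^1$, with coordinate $t$.

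We attach to $\Gamma$ an integer $r\ge1$ and two polynomials $\gamma(t)$, $\gamma'(t)$ of degree $r$ with coefficients in $\operatorname{End}V$.

- If $\Gamma=\mathbb C^*$, lift its action to $V$ so that the lowest weight is $0$, and let $r$ be the highest weight. Denoting by $\pi_j$ the projector onto the space of weight $j$, put
$$\gamma(t):=\sum_jt^j\pi_j,\qquad\gamma'(t):=\sum_jt^{r-j}\pi_j.$$

- If $\Gamma=\mathbb C$, it acts by $\exp(tA)$ for some nilpotent $A\ne0$. Let $r$ be the largest integer such that $A^r\neq0$, and put
$$\gamma(t):=\exp(tA),\qquad\gamma'(t):=\exp(-tA).$$

For $t\in\Gamma$, the matrices $\gamma(t)$ and $\gamma'(t)$ represent $t$ and its inverse in $PGL(V)$. We view $\gamma$ and $\gamma'$ as sections of $\operatorname{End}V\otimes\mathcal O_{\mathbb P^1}(r)$. Their values at infinity are their leading coefficients:
$$P:=\gamma(\infty),\qquad Q:=\gamma'(\infty).$$

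Thus $(P,Q)=(\pi_r,\pi_0)$ in the first case, while $P=A^r/r!$ and $Q=(-1)^rP$ in the second. In both cases,
$$P\neq0,\qquad Q\neq0,\qquad PQ=QP=0.\tag{2}$$

Since $X$ is nondegenerate,
$$U:=\{x\in\widehat X:\ Px\ne0,\ Qx\ne0\}$$
is a dense open subset of $\widehat X$.

**Remarks:**

1) If $x\in U$, then $\gamma(t)x\ne0$ for every $t\in\mathbb P^1$. Indeed, at a point outside $\Gamma$, the value of $\gamma$ is $P$ or $Q$.

2) Replacing the action of $\Gamma$ by the inverse action exchanges $\gamma$ and $\gamma'$, hence also $P$ and $Q$.

## 3. Automorphisms in small codimension

**Theorem 3.1.** *Let $X\subset\mathbb P^N$ be a smooth nondegenerate variety of dimension $n$ and codimension $c\ge2$. If the group $G_X$ is infinite, then*
$$n\le3c-3.$$
*More precisely, if $X$ is moreover subcanonical, then*
$$\frac{n-c+1}{2}\ \le\ k\ \le\ c-1.$$

**Corollary 3.2.** *Let $X\subset\mathbb P^N$ be a smooth variety, possibly degenerate, with $n>2c$. Suppose that $n\ge3c-2$, or that $c\le4$. If $X$ has infinitely many automorphisms, or carries a nonzero vector field, then $X$ is a linear space or a quadric. In particular, $X$ is a complete intersection.*

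**Remarks:**

- The inequality $n\ge3c-2$ can also be written $n\ge(3N-2)/4$.
- The bound $n\le3c-3$ is attained by $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$ and by $G(2,5)\subset\mathbb P^9$.
- The lower bound for $k$ is attained by $G(2,5)$, where $k=2$, and by $S_{10}$, where $k=3$.
- A nondegenerate counterexample to Hartshorne's conjecture with infinite automorphism group would be a Fano variety with $c\ge5$, $\ 2c<n\le3c-3$ and $c/2+1\le k\le c-1$.

### 3.1. Particular cases

Let $X$ be as in the theorem, and suppose that $n\ge\max(c+2,\,2c-1)$. By (a) and (c), the Picard group of $X$ is generated by $\mathcal O_X(1)$, and $h^0(\mathcal O_X(1))=n+c+1$.

If $c\le4$, the theorem gives $k\le3$. Hence $X$ is a Fano variety of index $n+1-k\ge n-2$. These varieties are classified.

- If $k\le1$, then $(X,\mathcal O_X(1))$ is a projective space or a quadric with its usual polarization [KO]. This would give $c\le1$.
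- If $k=2$, then $X$ is a del Pezzo variety. Its degree $d$ satisfies $h^0(\mathcal O_X(1))=n+d-1$, so $d=c+2$. By [Fu], the varieties of degree $5$ are linear sections of $G(2,5)$, and those of degree $6$ have dimension at most $4$.
- If $k=3$, then $c=4$. The genus $g$ of $X$ satisfies $h^0(\mathcal O_X(1))=n+g-1$, so $g=6$. By [Mu], this forces $n\le6$.

We obtain the following list of smooth nondegenerate varieties with $G_X$ infinite:

| codimension | dimension | varieties |
|---|---|---|
| $c=2$ | $n\ge4$ | none |
| $c=3$ | $n\ge5$ | $G(2,5)$ and its smooth hyperplane section |
| $c=4$ | $n\ge7$ | none |

### 3.2. Proof of the corollary

Replacing $\mathbb P^N$ by the linear span of $X$ can only decrease $c$, so it preserves the hypotheses. We may therefore assume that $X$ is nondegenerate. If $c=0$, then $X$ is linear, so let $c\ge1$.

Since $n\ge2c+1$, both (a) and (c) apply. Every automorphism of $X$ preserves $\mathcal O_X(1)$ and is therefore induced by an element of $PGL(V)$. Thus $\operatorname{Aut}X=G_X$. The Lie algebra of this group is $H^0(X,T_X)$, so under either hypothesis $G_X$ is infinite.

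If $c\ge2$, Theorem 3.1 excludes $n\ge3c-2$, and the table excludes $c\le4$. Hence $c=1$. Proposition 4.1 below then gives $\deg X-1=k\le1$, so $X$ is a quadric. **Q.e.d.**

$$*\ *\ *$$

It remains to prove the theorem. Section 4 gives the upper bound for $k$, and Section 5 the lower bound.

## 4. The normal bundle along an orbit

*In this section $X$ is subcanonical and $G_X$ is infinite. We keep the notation of Section 2.*

**Proposition 4.1.** *We have $k\le c$. If $k=c$, then for every $x\in U$ the vectors $Px$ and $Qx$ belong to $\widehat X$, and*
$$T_x+\operatorname{im}Q=V,\qquad T_{Px}=Q^{-1}(T_x),\tag{3}$$
$$T_x+\operatorname{im}P=V,\qquad T_{Qx}=P^{-1}(T_x).\tag{4}$$

**Proof:** Fix $x\in U$. By Remark 1 of Section 2, the formula $f(t):=[\gamma(t)x]$ defines a morphism $f:\mathbb P^1\to X$ with
$$f^*\mathcal O_X(1)\simeq\mathcal O_{\mathbb P^1}(r),\qquad f(\infty)=[Px].$$

Consider the map of vector bundles on $\mathbb P^1$
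$$E_x^*\otimes\mathcal O(-r)\longrightarrow V^*\otimes\mathcal O,\qquad\xi\longmapsto\xi\circ\gamma'(t).$$
For $t\in\Gamma$, we have $T_{\gamma(t)x}=\gamma(t)T_x$, and $\gamma'(t)\gamma(t)$ is a nonzero scalar. So at such a point, our map sends $E_x^*$ isomorphically onto $E^*_{f(t)}$. Since $f^*E^*$ is a subbundle of $V^*\otimes\mathcal O$, we obtain on all of $\mathbb P^1$ a map
$$\varphi:\ E_x^*\otimes\mathcal O(-r)\longrightarrow f^*E^*,$$
which is an isomorphism over $\Gamma$.

By (1), the determinant of $\varphi$ is a nonzero section of $\mathcal O_{\mathbb P^1}\big((c-k)r\big)$. Therefore $k\le c$.

Suppose that $k=c$. Then $\det\varphi$ vanishes nowhere. At $t=\infty$, this says that $\xi\mapsto\xi\circ Q$ is an isomorphism
$$E_x^*\ \xrightarrow{\ \sim\ }\ E_{Px}^*.$$
Its injectivity means that no nonzero linear form vanishes on both $T_x$ and $\operatorname{im}Q$. This is the first equality of (3). Its surjectivity gives the second one, on taking common zeros.

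The equalities (4) follow from Remark 2 of Section 2. **Q.e.d.**

Quadrics satisfy $k=c=1$. The main point is that equality never occurs in higher codimension.

**Lemma 4.2 (key lemma).** *If $c\ge2$, then $k\neq c$.*

We postpone its proof to Section 6 and first finish that of the theorem.

## 5. Lines and tangent hyperplanes

No group action is needed for the next statement.

**Proposition 5.1.** *Let $X$ be smooth, nondegenerate and subcanonical, with $c\ge2$. If $k\le c-1$, then*
$$n\le c-1+2k.$$

**Proof:** The inequality is clear if $n<2k$, so assume that $n\ge2k$. Then $-K_X$ is $n+1-k$ times the hyperplane class, and
$$n+1-k>\frac{n+1}{2}.$$
Thus $X$ is Fano, and the rational curve given by (d) is a line.

Fix a point $[x]$ on this line, and let $\mathcal L$ be the scheme of lines of $X$ through $[x]$. For $\ell\in\mathcal L$, deformation theory gives
$$\dim_\ell\mathcal L\ \ge\ \chi\big(N_{\ell/X}(-1)\big)=-K_X\cdot\ell-2=n-1-k.$$

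Consider the closed subset
$$J:=\big\{(\ell,[\xi])\in\mathcal L\times\mathbb P(E_x^*):\ \xi(T_y)=0\ \text{ for all }[y]\in\ell\big\}.$$
We estimate its dimension by means of the two projections.

For every $\ell\in\mathcal L$, the bundle $E|_\ell$ is globally generated, of rank $c$ and degree $k$. It therefore has at least $c-k$ trivial summands, so
$$h^0(\ell,E^*|_\ell)\ge c-k\ge1.$$
Now $E^*|_\ell$ is a subbundle of $V^*\otimes\mathcal O_\ell$. Its sections are thus the constant forms $\xi\in V^*$ that vanish on $T_y$ for all $[y]\in\ell$. Every fibre of $J\to\mathcal L$ is consequently nonempty, of dimension at least $c-k-1$. Hence
$$\dim J\ge(n-1-k)+(c-k-1).\tag{5}$$

On the other hand, fix $[\xi]\in\mathbb P(E_x^*)$. The lines in the fibre of $J$ over $[\xi]$ sweep out a cone with vertex $[x]$, contained in the contact locus of $\xi$. By (b), this cone has dimension at most $c-1$, so the fibre has dimension at most $c-2$. Hence
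$$\dim J\le(c-1)+(c-2).\tag{6}$$

Comparing (5) and (6) gives $n\le c-1+2k$. **Q.e.d.**

**Remark:** This count is a form of the Ionescu–Wiśniewski inequality (*cf.* [W]), applied to the map from the conormal variety of $X$ to its dual variety. For varieties with positive dual defect, compare [E].

**Proof of Theorem 3.1:** Suppose first that $X$ is subcanonical. Proposition 4.1 and Lemma 4.2 give $k\le c-1$. Proposition 5.1 then gives
$$n\le c-1+2k\le3c-3.$$

If $X$ is not subcanonical, then $n\le c+1$ by (a), and $c+1\le3c-3$ because $c\ge2$. **Q.e.d.**

## 6. Proof of the key lemma

### 6.1. The hypotheses

The variety $X$ is subcanonical and $G_X$ is infinite. Arguing by contradiction, we assume that
$$k=c\ge2.$$
The equalities (3) and (4) then hold for every $x\in U$. Put
$$W:=\operatorname{im}P,\qquad W':=\operatorname{im}Q.$$
These two spaces coincide when $\Gamma=\mathbb C$. This causes no difficulty, since we only use their product.

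### 6.2. Proof

There are three steps.

**1st step:** *The linear spaces $\mathbb P(W)$ and $\mathbb P(W')$ lie in $X$ and have dimension at least $c$.*

Let $x\in U$. Apply $P$ to the first equality of (3). Since $PQ=0$, we get
$$P(T_x)=W.$$
So the map $P:U\to W$ is a submersion, and $P(U)$ is a dense open subset of $W$. As $P(U)\subset\widehat X$, it follows that $W\subset\widehat X$.

By the second equality of (3), we have $T_y\supset\ker Q$ for $y\in P(U)$. Since $X$ is smooth, this inclusion extends by continuity to every $y\in W\setminus\{0\}$. Thus $E|_{\mathbb P(W)}$ is a quotient of the trivial bundle with fibre $V/\ker Q\simeq W'$. We obtain an exact sequence of vector bundles on $\mathbb P(W)$:
$$0\to K\to W'\otimes\mathcal O\to E|_{\mathbb P(W)}\to0,\qquad K_y=Q(T_y).\tag{7}$$
Moreover, (3) gives
$$K_{Px}=T_x\cap W'\qquad\text{for all }x\in U.\tag{8}$$

Symmetrically, $W'\subset\widehat X$, and there is an exact sequence on $\mathbb P(W')$:
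$$0\to K'\to W\otimes\mathcal O\to E|_{\mathbb P(W')}\to0,\qquad K'_w=P(T_w).\tag{9}$$

These sequences show that $W$ and $W'$ have dimension at least $c\ge2$. So both $\mathbb P(W)$ and $\mathbb P(W')$ contain a line, on which $E$ has degree $k=c\neq0$. Hence $E$ is trivial on neither space, and the bundles $K$ and $K'$ are nonzero. Therefore
$$\dim W\ge c+1,\qquad\dim W'\ge c+1.\tag{10}$$

**2nd step:** *The two subvarieties of $\mathbb P(W)\times\mathbb P(W')$*
$$I:=\{([y],[w]):\ w\in K_y\},\qquad I':=\{([y],[w]):\ y\in K'_w\}$$
*are equal.*

They are the projective bundles $\mathbb P(K)$ and $\mathbb P(K')$, so both are irreducible of codimension $c$. It suffices to show that a dense subset of $I$ lies in $I'$.

Let $x\in U$, let $y:=Px$, and let $w\in K_y$ be nonzero. Because $P:U\to W$ is a submersion, the fibre
$$U_y:=\{x'\in U:\ Px'=y\}$$
is smooth, with tangent space $T_{x'}\cap\ker P$ at $x'$. By (8) and (2), for every $x'\in U_y$ we have
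$$w\in K_y=T_{x'}\cap W'\subset T_{x'}\cap\ker P.$$

The constant vector field $w$ is therefore tangent to $U_y$ at each of its points. It follows that $x+sw\in U_y$ for small $s\in\mathbb C$. Since $\widehat X$ is a Zariski closed cone, it contains the plane spanned by $x$ and $w$. In particular $x\in T_w$, and so
$$y=Px\in P(T_w)=K'_w.$$

Thus the part of $I$ lying over $P(U)$ is contained in $I'$, and $I=I'$.

**3rd step:** *Chern classes.*

Exchanging $P$ and $Q$ if necessary, we may assume that $\dim W'\le\dim W$. Put $d:=\dim\mathbb P(W)$, and let $h$ and $h'$ be the hyperplane classes of $\mathbb P(W)$ and $\mathbb P(W')$.

By (10), there are unique integers $e_j$ and $e_j'$, for $0\le j\le c$, such that
$$c_j\big(E|_{\mathbb P(W)}\big)=e_jh^j,\qquad c_j\big(E|_{\mathbb P(W')}\big)=e'_jh'^j.$$
We have $e_0=e_0'=1$, and $e_1=k=c$ by (1).

By (7), the variety $I$ is the zero scheme of the composite
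$$\mathcal O_{\mathbb P(W')}(-1)\to W'\otimes\mathcal O\to E|_{\mathbb P(W)}$$
on $\mathbb P(W)\times\mathbb P(W')$. It has the expected codimension $c$. The same holds for $I'$, by (9). The second step therefore gives
$$\sum_{j=0}^ce_j\,h^jh'^{\,c-j}=[I]=[I']=\sum_{j=0}^ce_j'\,h'^{\,j}h^{c-j}.$$
By (10), the monomials of degree $c$ in $h$ and $h'$ are linearly independent. Comparing the coefficients of $h^c$, we find
$$e_c=1.$$

Now write
$$e(u):=\sum_{j=0}^ce_ju^j=\prod_{i=1}^c(1+\alpha_iu),\qquad\alpha_i\in\mathbb C.$$
We have shown that
$$\sum_{i=1}^c\alpha_i=c,\qquad\prod_{i=1}^c\alpha_i=1.\tag{11}$$

Let $\kappa(u)\in\mathbb Z[u]$ be the Chern polynomial of $K$. Its degree is at most
$$\operatorname{rank}K=\dim W'-c\le d+1-c.$$
The product $e(u)\kappa(u)$ thus has degree at most $d+1$. By (7), it is congruent to $1$ modulo $u^{d+1}$. Hence
$$e(u)\kappa(u)=1-au^{d+1}$$
for some integer $a$, which is nonzero because $e(u)$ is not constant. (Factorizations of this kind go back to Van de Ven [V] and Tango [T].)

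The roots of $1-au^{d+1}$ are simple and all have the same modulus. So the $\alpha_i$ are pairwise distinct and have the same modulus. By the second equality of (11), this modulus is $1$. The first equality of (11) then forces
$$\alpha_1=\dots=\alpha_c=1.$$
Since $c\ge2$, this contradicts the fact that the $\alpha_i$ are distinct. **Q.e.d.**

$$*\ *\ *$$
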